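\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Restoring invariant tori in microwave ionization with harmonics of the drive:\\ exact control and its sharp limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Local control restores an invariant torus of the microwave-driven hydrogen atom, but the exact control term is not a microwave field. We prove that, for the classical one-dimensional atom, harmonics of the driving field suffice. For a weak drive, they create an exact torus with any prescribed frequency off the primary resonances. At high scaled frequency, a finite set of harmonics with explicit amplitudes prevents ionization, and makes an arbitrarily large fraction of the selected region regular, for every stochasticity parameter $K<4$. This is more than four times the uncontrolled chaos border. No set of harmonics comparable in size to the drive does better.
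\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{sec1}

Highly excited hydrogen atoms are ionized by microwave photons whose energy is a small fraction of the binding energy \cite{Bayfield,Koch}. Classically, the electron diffuses to the continuum once the invariant tori above it have broken. When the field is faster than the orbital motion, the process is described by the Kepler map, and locally by the standard map \cite{Casati,Gontis}. The last tori of the standard map disappear when its parameter reaches $K\approx0.97$, and it is proved that none survive for $K\ge63/64$ \cite{MP}.

A second, phase-locked field changes the ionization yield. This has been analyzed with approximate maps \cite{Howard,Kaulakys} and with periodic orbits \cite{HCU2}. Huang, Chandre and Uzer \cite{HCU} proposed to choose the added field so that it rebuilds a broken torus, using the local control method of Refs.~\cite{Vittot,Chandre2}. Their exact control term does this, but it is a function of the orbital angle of the electron. When they replace it by a true microwave field at twice the driving frequency, their computations show slower diffusion and no restored torus. For the standard map itself, a second harmonic was found numerically to preserve tori up to $K\approx1.68$, and an action-dependent term up to $K\approx1.81$ \cite{Chandre1}. Larger values are treated in Ref.~\cite{Vittot} by inserting extra kicks between the original ones.

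Can microwave fields alone restore the tori of the atom, and if so, up to what strength of the drive? We answer these questions for the one-dimensional model. In atomic units, rescaled so that the driving frequency is $1$, it reads
\begin{equation}
\label{H}
H=\frac{p^2}{2}-\frac1x+xF(t),\qquad F(t)=\lambda\cos t+f(t),\qquad x>0.
\end{equation}
A \emph{control} is a real analytic $2\pi$-periodic function $f$ without Fourier modes of order $0$ and $\pm1$. It therefore contains no static field and cancels no part of the drive. A torus with Kepler frequency $\omega_0$ is labeled by $J=\omega_0^{-1/3}$, so that $J^3$ is the scaled frequency. Its stochasticity parameter is
\begin{equation}
\label{K}
K=\gamma\lambda J^5,\qquad \gamma=6\pi\sqrt3\,(4/3)^{1/3}\,\Gamma(2/3)\approx48.7 .
\end{equation}

We prove three results, all for the flow of Hamiltonian~(\ref{H}) itself. First, at any scaled frequency off the primary resonances and for small $\lambda$, a control of order $\lambda^2$ creates the selected torus exactly (Theorem~\ref{th1}). Second, for $K<4$ and large $J$, the control
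\begin{equation}
\label{fstar}
f_*(t)=\lambda\sum_{m\ge2}\left(\frac K4\right)^{m-1}\frac{\cos mt}{m^{1/3}},
\end{equation}
or a finite truncation of it, restores tori that fill almost all of any fixed number of resonance zones (Theorem~\ref{th2}). Third, the value $4$ is optimal, and fewer harmonics impose a lower, explicit limit (Theorem~\ref{th3}).

Several ideas are taken from earlier work. Prescribing a torus and solving for the perturbation is the principle of local control, and for maps of standard type it amounts to Herman's formula \cite{Herman}. The field~(\ref{fstar}) is designed to produce an integrable map discovered by Suris \cite{Suris,LM}. Meiss \cite{Meiss} points out that the first harmonic of this map is a standard map with four times the Suris parameter. Shaping a kick to obtain integrability is also a known strategy in accelerator physics \cite{Danilov}. Finally, Ortega \cite{Ortega} and Zhao \cite{Zhao} developed the mathematical theory of collision orbits of Eq.~(\ref{H}), and Zhao proved that tori exist at large binding energy, where the forcing is a small perturbation.

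In Sec.~\ref{sec2} we analyze the motion between collisions and derive the control fields. In Sec.~\ref{sec3} we prove that the field~(\ref{fstar}) restores tori and determine the limits of control by harmonics. Section~\ref{sec4} contains our conclusions.

\section{Computation of the control field}
\label{sec2}

\subsection{Collisions and barriers}
\label{sec2A}

Let $h=p^2/2-1/x$. The Levi-Civita substitution $x=u^2$, $dt=x\,d\xi$ turns $\ddot x=-x^{-2}-F$ into the analytic system
$$
2u_{\xi\xi}=hu-Fu^3,\qquad h_\xi=-2Fuu_\xi,\qquad t_\xi=u^2,
$$
on the surface $2u_\xi^2=1+hu^2$. Orbits cross $u=0$ transversally. An orbit is determined by the time $t_0$ of a collision and the value $E$ of $h$ at that time. Nearby, $x$ is a convergent series in $\tau^{1/3}$, where $\tau=|t-t_0|$:
\begin{equation}
\label{exp}
x=c\,\tau^{2/3}+\frac{9E}{10c}\,\tau^{4/3}+O(\tau^2),\qquad c=(9/2)^{1/3}.
\end{equation}
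We call the motion between two consecutive collisions an \emph{arc}. The Poincar\'e map $P:(t_0,E)\mapsto(t_1,E')$ from one collision to the next is analytic, and exact symplectic for the form $E\,dt$, wherever it is defined \cite{Ortega,Zhao}.

A \emph{barrier} is a continuous periodic graph $E=e(t)$ such that $P(t,e(t))=(g(t),e(g(t)))$, where $g$ is an increasing homeomorphism of $\mathbb R$. This is the form that Birkhoff's theorem imposes on the rotational invariant circles of a twist map \cite{Herman}. A barrier is the section of an invariant torus of the regularized flow. Its mean period $T=\lim g^n(t)/n$ defines $\omega_0=2\pi/T$, and hence $J$. As for any circle homeomorphism, $|g(t)-t-T|<2\pi$.

For two positive solutions, $\ddot x_1-\ddot x_2$ has the sign of $x_1-x_2$. So at most one arc joins two given collision times. Moreover, by Eq.~(\ref{exp}) and convexity, of two solutions that leave the nucleus together, the one with smaller energy stays below the other and returns first.

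This shows that a barrier prevents ionization. If $E<e(t_0)$, the orbit stays below the barrier's arc and returns at a time $t_1<g(t_0)$. If we had $E'\ge e(t_1)$, the same comparison backward in time would give $t_0\le g^{-1}(t_1)$, a contradiction. Thus $E'<e(t_1)$, and by induction $x$ remains bounded. The collision times cannot accumulate, since $dH/dt=x\dot F$ is bounded.

\subsection{Motion between two collisions}

Let $X(s)$, $0\le s\le1$, be the unperturbed arc of duration $1$. Its energy is $E_1=-(2\pi)^{2/3}/2$, and the unperturbed arc of duration $L$ has energy $\mathcal E(L)=E_1L^{-2/3}$. The variational equation $z''=2z/X^3$ has the solutions
$$
\chi(s)=\tfrac23X-sX',\qquad \psi(s)=\chi(1-s)=\tfrac23X+(1-s)X'.
$$
By Eq.~(\ref{exp}), as $s\to0$,
\begin{equation}
\label{psi}
\chi=\frac{3|E_1|}{5c}s^{4/3}+O(s^2),\qquad \psi=a\,s^{-1/3}+O(s^{1/3}),\qquad a=\frac{2c}3=\left(\frac43\right)^{1/3},
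\end{equation}
and these expansions can be differentiated. The variational equation then shows that $\chi$ and $\chi'$ are positive on $(0,1)$, so that $\psi>0$ and $\psi'<0$. The Wronskian is $W=\psi\chi'-\psi'\chi=2|E_1|/3$. Therefore
$$
\mathcal GS(s)=\frac1W\left[\chi(s)\int_s^1\psi S+\psi(s)\int_0^s\chi S\right]
$$
solves $-z''+2z/X^3=S$.

We allow functions with values in a commutative unital Banach algebra. Put $d=s(1-s)$. Let $\mathcal Z$ be the space of $C^1$ functions on $(0,1)$ for which $z/d^{4/3}$ and $z'/d^{1/3}$ extend continuously to $[0,1]$, normed by the suprema of these two quotients. Define
$$
\ell_jz=\frac{10c}{9}\lim_{s\to j}\frac{z}{d^{4/3}}\quad(j=0,1),\qquad Q(z)=\frac1{(X+z)^2}-\frac1{X^2}+\frac{2z}{X^3}.
$$

\begin{lemma}
\label{l1}
(i) The operator $\mathcal G$ is bounded from continuous functions on $(0,1)$, normed by $\sup d^{1/3}\|S\|$, into $\mathcal Z$. It satisfies $\ell_0\mathcal GS=\int_0^1\psi S$ and $\ell_1\mathcal GS=\int_0^1\chi S$.

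(ii) If $S$ is scalar, $|S|\le1$, and its integral over every subinterval has modulus at most $\eta$, then $\|\mathcal GS\|\le C\eta^{2/3}$.

(iii) The map $Q$ is analytic from a ball in $\mathcal Z$ to the bounded continuous functions, and $Q(z)=O(\|z\|^2)$. If $z$ is small and $z=\mathcal G[S+Q(z)]$, then $y=X+z$ solves $y''=-y^{-2}-S$, and $y'^2/2-1/y$ tends to $E_1+\ell_jz$ as $s\to j$.
\end{lemma}

\begin{proof}
By symmetry we may take $s\le1/2$. There both quotients in the norm of $\mathcal GS$ are bounded by a constant times
$$
\Big\|\int_s^1\psi S\Big\|+s^{-5/3}\Big\|\int_0^s\chi S\Big\|.
$$
In case (i), the first integral converges as $s\to0$ and the second term is $O(s^{1/3})$. Equation~(\ref{psi}) gives the value of $\ell_0\mathcal GS$.

In case (ii) we may assume $\eta<1$. Split the first integral at $\max(s,\eta)$ and integrate by parts beyond that point. Since $\psi$ decreases, the result is at most $\int_0^\eta\psi+\eta\psi(\eta)\le C\eta^{2/3}$. Since $\chi$ increases, the second term is at most $s^{-5/3}\chi(s)\min(s,\eta)\le C\eta^{2/3}$.

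For (iii), $X$ is comparable to $d^{2/3}$, so $z/X=O(d^{2/3}\|z\|)$. The function $Q$ is $X^{-2}$ times a power series in $z/X$ starting at order two, which gives the first claim. The equation for $y$ follows by substitution. The energy tends to $E_1+\lim(X'z'+z/X^2)$, and this equals $E_1+\ell_jz$ because $8c/9+c^{-2}=10c/9$.
\end{proof}

\subsection{An exact control for a prescribed torus}

We now prescribe the motion on the torus and treat the field as the unknown. No small denominators arise in this problem.

\begin{theorem}
\label{th1}
Let $\omega_0>0$, with $1/\omega_0$ not an integer. There are $\lambda_0,C>0$ such that, for $0<\lambda<\lambda_0$, a control
$$
f(t)=\sum_{m\ge2}\lambda_m\cos mt,\qquad |\lambda_m|\le(C\lambda)^m,
$$
gives Hamiltonian~(\ref{H}) an analytic barrier on which $g$ is analytically conjugate to the translation by $T=2\pi/\omega_0$. The constants are uniform on compact sets of such $\omega_0$, rational or irrational.
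\end{theorem}

\begin{proof}
Let $\varphi(\vartheta)=\vartheta+\varepsilon\sin\vartheta$ and $w=\varphi'$, with $\varepsilon$ to be determined. We look for an arc from $\varphi(\vartheta)$ to $\varphi(\vartheta+T)$ in the form
$$
t=\varphi(\vartheta+Ts),\qquad x=v^{2/3}y(s,\vartheta),\qquad v=\partial_st=Tw(\vartheta+Ts).
$$
Put $G(\vartheta)=(Tw(\vartheta))^{4/3}F(\varphi(\vartheta))$. With primes denoting $\partial_s$, and with $b=v'/v$ and $q=\frac23b'-\frac29b^2$, the equation of motion is
$$
y''=-y^{-2}-G(\vartheta+Ts)-\tfrac13by'-qy .
$$
It is satisfied by $y=X+z$ if
\begin{equation}
\label{fix}
z=\mathcal G[G(\vartheta+Ts)]+\mathcal G\left[\tfrac13b(X+z)'+q(X+z)+Q(z)\right].
\end{equation}
We have $\dot x=v^{-1/3}(y'+\frac23by)$, and $yy'\to0$ at both ends. So the initial and final energies of the arc are $v^{-2/3}(E_1+\ell_jz)$, with $v$ taken at $s=j$. The arcs join into a barrier exactly when
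$$
\Delta(\vartheta):=\ell_0z(\vartheta)-\ell_1z(\vartheta-T)=0 .
$$

\emph{Solving for the arcs.} For $\sigma>0$, let $\mathcal B_r$ be the Banach algebra of series $\sum u_me^{im\vartheta}$ with norm $\sum|u_m|(1+|m|)^re^{\sigma|m|}$. We take $G\in\mathcal B_0$, take $z\in\mathcal Z$ with values in $\mathcal B_{2/3}$, and give $\varepsilon$ the norm $|\varepsilon|e^\sigma$. All constants below are independent of $\sigma$.

By Lemma~\ref{l1}(ii), $\|\mathcal G[e^{imTs}]\|\le C(1+|m|)^{-2/3}$. Hence the first term of Eq.~(\ref{fix}) is a bounded linear function of $G$. The coefficients $b$ and $q$ are power series in $\varepsilon e^{\pm i(\vartheta+Ts)}$ without constant term, and $X'=O(d^{-1/3})$. By Lemma~\ref{l1}(i) and (iii), Eq.~(\ref{fix}) is a contraction for small $(\varepsilon,G)$. Thus $z$ and $\Delta\in\mathcal B_{2/3}$ are bounded analytic functions of $(\varepsilon,G)$ on a fixed ball.

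We restrict to even functions $G=\sum_{m\ge0}G_m\cos m\vartheta$. Equation~(\ref{fix}) is then invariant under $(s,\vartheta)\mapsto(1-s,-\vartheta-T)$. By uniqueness so is $z$, and $\Delta(\vartheta)=\ell_0z(\vartheta)-\ell_0z(-\vartheta)$ is odd.

\emph{Solving for the field.} The cosine coefficients of $F$ are
$$
\lambda_m=\frac{T^{-4/3}}{\pi}\int_0^{2\pi}G\,w^{-1/3}e^{-im\varepsilon\sin\vartheta}\,e^{-im\vartheta}\,d\vartheta\qquad(m\ge1),
$$
and its mean $\bar F$ is half of the same expression with $m=0$. The algebra property gives
\begin{equation}
\label{lm}
|\lambda_m|\le C\|G\|\exp\left(m|\varepsilon|e^\sigma-m\sigma\right).
\end{equation}
If $\lambda_1$ is given the norm $|\lambda_1|e^\sigma$, the map $\Phi(\varepsilon,G)=(\Delta,\bar F,\lambda_1)$ is therefore analytic and bounded on a fixed ball, and $\Phi(0,0)=0$. We must solve $\Phi=(0,0,\lambda)$.

For $G=0$ the arcs are unperturbed, with duration $L(\vartheta)=\varphi(\vartheta+T)-\varphi(\vartheta)$, so that
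$$
\Delta=(Tw)^{2/3}\left[\mathcal E(L(\vartheta))-\mathcal E(L(\vartheta-T))\right].
$$
Combining this with Lemma~\ref{l1}(i), we find that the derivative of $\Phi$ at the origin is
\begin{equation}
\label{dphi}
(\varepsilon,G)\mapsto\Big(-\frac{4W}{T}\,\varepsilon\sin^2\frac T2\,\sin\vartheta-2\sum_{m\ge1}\mu_mG_m\sin m\vartheta,\ \ T^{-4/3}G_0,\ \ T^{-4/3}G_1\Big),
\end{equation}
where
$$
\mu_m=\int_0^1\psi\sin(mTs)\,ds=\frac1{mT}\int_0^1(-\psi')\,(1-\cos mTs)\,ds .
$$
Since $\psi'<0$, every $\mu_m$ is positive, whatever the value of $T$. Since $-\psi'\sim(a/3)s^{-4/3}$, the range $s<1/(mT)$ gives $\mu_m\ge C^{-1}m^{-2/3}$.

It follows that the map~(\ref{dphi}) has a bounded inverse, with $\Delta$ ranging over the odd elements of $\mathcal B_{2/3}$. Indeed, the last two components determine $G_0$ and $G_1$. The modes $m\ge2$ of $\Delta$ determine the other $G_m$. The mode $m=1$ determines $\varepsilon$, because $\sin(T/2)\ne0$.

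By Cauchy's estimates and the inverse function theorem, there is $\lambda_0$, independent of $\sigma$, such that a unique small solution exists when $\lambda e^\sigma\le\lambda_0$. By uniqueness it is real. Then $\varphi$ is an analytic diffeomorphism, $y>0$ on $(0,1)$, and the arcs form an analytic barrier with $g(\varphi(\vartheta))=\varphi(\vartheta+T)$. Choosing $e^\sigma=\lambda_0/\lambda$ in Eq.~(\ref{lm}) gives $|\lambda_m|\le(C\lambda)^m$. All the bounds used are locally uniform in $T$.
\end{proof}

Theorem~\ref{th1} gives a true field that does what the angle-dependent term of Ref.~\cite{HCU} does, and is of the same order $\lambda^2$. It assumes a weak drive, however, for which some tori also exist without control. We turn next to a regime where they do not.

\subsection{An explicit control at high scaled frequency}

Let $T=2\pi J^3$ be large, with $F$ of zero mean and of order $J^{-5}$. Define
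$$
\kappa_\pm(t)=6\pi J^5a\int_0^\infty\tau^{-1/3}F(t\pm\tau)\,d\tau,\qquad \kappa=\kappa_--\kappa_+ .
$$
Integration by parts shows that $\sup|\kappa_\pm|\le CJ^5\sup|F|$ on any horizontal line. Since $\int_0^\infty\tau^{-1/3}\sin m\tau\,d\tau=\frac{\sqrt3}2\Gamma(2/3)m^{-2/3}$, the operator $F\mapsto\kappa$ acts on each harmonic by
\begin{equation}
\label{mult}
\cos(mt+\phi)\ \longmapsto\ \gamma J^5m^{-2/3}\sin(mt+\phi).
\end{equation}
The next lemma gives the Kepler map of Refs.~\cite{Casati,Gontis} in local form, with the error bound we need.

\begin{lemma}
\label{l2}
Fix $M,R>0$ and $\sigma\ge0$. Let $F$ be analytic with $|F|\le MJ^{-5}$ on $|\mathrm{Im}\,t|\le\sigma$. For large $J$ there are analytic functions $E^\pm(t_0,t_1)$, defined for $|\mathrm{Im}\,t_j|\le\sigma$ and $|t_1-t_0-T|\le R$, such that
\begin{align*}
6\pi J^5\left(E^++\tfrac12J^{-2}\right)&=t_1-t_0-T+\kappa_+(t_0)+O(1/J),\\
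6\pi J^5\left(E^-+\tfrac12J^{-2}\right)&=t_1-t_0-T+\kappa_-(t_1)+O(1/J).
\end{align*}
For real arguments there is an arc from $t_0$ to $t_1$, with initial energy $E^+$ and final energy $E^-$. The bounds depend only on $M$, $R$ and $\sigma$.
\end{lemma}

\begin{proof}
Put $L=t_1-t_0$, $t=t_0+Ls$ and $x=L^{2/3}(X+z)$. The equation of motion holds if $z=\mathcal G[S+Q(z)]$, where $S=L^{4/3}F(t_0+Ls)=O(J^{-1})$. The primitive of $F$ is periodic, so the integrals of $S$ over subintervals are $O(J^{-4})$. Lemma~\ref{l1}(ii) with $\eta=J^{-3}$ gives $\|\mathcal GS\|=O(J^{-3})$. By contraction there is a solution $z=\mathcal GS+O(J^{-6})$, analytic in $(t_0,t_1)$. Its initial energy is
$$
E^+=L^{-2/3}(E_1+\ell_0z)=\mathcal E(L)+L^{2/3}\int_0^1\psi(s)F(t_0+Ls)\,ds+O(J^{-8}).
$$
Here $\mathcal E(L)=-\frac12J^{-2}+(L-T)/(6\pi J^5)+O(J^{-8})$.

The function $\psi-as^{-1/3}$ has bounded variation. Integrating by parts, its contribution to $E^+$ is $O(|L|^{-1/3}J^{-5})=O(J^{-6})$. The remaining term is $a\int_0^L\tau^{-1/3}F(t_0+\tau)\,d\tau$. We deform its path into $[0,\mathrm{Re}\,L]$ followed by a vertical segment, which contributes $O(J^{-6})$. Extending the real integral to infinity also costs $O(J^{-6})$, again by parts. This proves the first formula. The second follows by reversing time.
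\end{proof}

The energy is continuous through a collision, so three consecutive collision times in this range satisfy
\begin{equation}
\label{rec}
t_{1}-2t_0+t_{-1}=\kappa(t_0)+O(1/J).
\end{equation}
Without control, $\kappa=K\sin t$ and the leading part is the standard map. With the control~(\ref{fstar}) and $\delta=K/4<1$, Eq.~(\ref{mult}) gives instead
\begin{equation}
\label{suris}
\kappa(t)=4\sum_{m\ge1}\frac{\delta^m}{m}\sin mt=-4\arg\left(1-\delta e^{it}\right).
\end{equation}
This is the kick of the integrable Suris map \cite{Suris,LM}.

\section{Analysis of the controlled dynamics}
\label{sec3}

\subsection{Size of the control field}

At fixed $J$, the $m$th harmonic of $f_*$ is proportional to $\lambda^m$, and each harmonic is weaker than the drive. The ratio of the mean power of the control to that of the drive is $\sum_{m\ge2}\delta^{2m-2}m^{-2/3}$. It is about $0.04$ at $K=1$ and $0.20$ at $K=2$, and it diverges as $K\to4$. The second term of Eq.~(\ref{suris}) is $(K^2/8)\sin2t$, which is the control term obtained for the standard map in Ref.~\cite{Chandre1}.

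\subsection{Poincar\'e sections}

We examine the collision section in the window
$$
\Omega_R=\left\{(t,E):\ \left|E+\tfrac12J^{-2}\right|\le RJ^{-5}\right\}.
$$
Primary resonances are separated by about $J^{-5}/3$ in energy, so $\Omega_R$ spans about $6R$ of them.

\begin{theorem}
\label{th2}
Fix $0<K<4$, $R>0$, $0<\nu<1$, a Diophantine number $\alpha$, and $\sigma>0$ with $Ke^\sigma<4$. There are $\eta,J_0>0$ with the following property. Let $J\ge J_0$ and $\lambda=K/(\gamma J^5)$, and let $f$ be any control that is analytic with $|f-f_*|\le\eta\lambda$ on $|\mathrm{Im}\,t|\le\sigma$. Then, for Hamiltonian~(\ref{H}):

(i) there is an analytic barrier with $1/\omega_0=\lfloor J^3\rfloor+\alpha$;

(ii) every orbit with a collision in or below $\Omega_R$ stays bounded for all time;

(iii) invariant circles of $P$ fill at least a fraction $1-\nu$ of the area of $\Omega_R$.
\end{theorem}

The series~(\ref{fstar}) converges geometrically on the strip. So the theorem applies to a truncation with a number of harmonics independent of $J$, and it tolerates small errors in their amplitudes and phases.

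We use the KAM theorem in the following form \cite{SM,Poschel,Shang}. Let $(\theta,A)\mapsto(\theta+\rho(A),A)$ be real analytic near a compact annulus, with $\rho'\ne0$. Consider exact symplectic real analytic maps that tend to it in a fixed complex neighborhood. If $\alpha$ is Diophantine and $2\pi\alpha$ is interior to the range of $\rho$, these maps eventually have analytic invariant circles of rotation number $2\pi\alpha$, which converge in $C^1$ to the unperturbed circle. Moreover, the area of the annulus not covered by invariant circles tends to zero.

\begin{proof}
\emph{The limit map.} Let $n=\lfloor J^3\rfloor$ and
$$
Y=6\pi J^5\left(E+\tfrac12J^{-2}\right)+T-2\pi n .
$$
Write $t=t_0$ and $t'=t_1-2\pi n$. In the variables $(t,Y)$, the window has fixed area and lies in a fixed bounded part of the cylinder. Define $P_*:(t,Y)\mapsto(t',Y')$ by
$$
Y=t'-t+\kappa_+(t),\qquad Y'=t'-t+\kappa_-(t'),
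$$
with $\kappa_\pm$ computed for $f=f_*$. This map is exact symplectic and does not depend on $J$. By Lemma~\ref{l2}, $P$ obeys the same equations with analytic errors of size $O(\eta+1/J)$. Cauchy's estimates allow us to solve the first equation for $t'$. Hence
\begin{equation}
\label{close}
P-P_*=O(\eta+1/J)
\end{equation}
in a fixed complex neighborhood of any bounded part of the cylinder.

In the area-preserving coordinates $(t,t')$, Eq.~(\ref{suris}) gives
$$
P_*(t,t')=(t',2B(t')-t),\qquad B(t)=t-2\arg(1-\delta e^{it}).
$$
The integral of this map \cite{Suris,LM} is
$$
I(t,t')=\cos\frac{t'-t}2-\delta\cos\frac{t'+t}2=|1-\delta e^{it}|\cos\frac{t'-B(t)}2 .
$$
Indeed, the second expression shows that $I(t',2B(t')-t)=I(t',t)$, and the first is symmetric. So $P_*$ commutes with the Hamiltonian flow of $I$. On each invariant annulus of regular level curves it is therefore $(\theta,A)\mapsto(\theta+\rho,A)$ in analytic action-angle variables, with $\rho$ depending on the curve. We must check that $\rho$ varies.

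The set $|I|=1-\delta$ has zero area. It divides the cylinder into bands, where $|I|<1-\delta$, and islands, where $|I|>1-\delta$. The shift $t'\mapsto t'+2\pi$ commutes with $P_*$ on the cylinder, so it suffices to study one band and one island.

\emph{Bands.} One band is foliated by the graphs
$$
t'=g_I(t)=B(t)+2\arccos\frac{I}{|1-\delta e^{it}|},\qquad |I|<1-\delta .
$$
It contains both $(0,\pi)$ and its image $(\pi,2\pi)$, so it is invariant. Parametrize each graph by its angle variable, $t=\varphi_I(\theta)$ with $\varphi_I'>0$, so that $g_I(\varphi_I(\theta))=\varphi_I(\theta+\rho)$. Differentiate this identity with respect to $I$, divide by $\varphi_I'(\theta+\rho)=g_I'\,\varphi_I'(\theta)$, and average over $\theta$. The terms containing $\partial_I\varphi_I$ cancel, leaving
$$
\frac{d\rho}{dI}=\frac1{2\pi}\int_0^{2\pi}\frac{(\partial_Ig_I)(\varphi_I(\theta))}{\varphi_I'(\theta+\rho)}\,d\theta<0 .
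$$
At $I=1-\delta$ we have $g_I(0)=0$, and at $I=\delta-1$ we have $g_I(0)=2\pi$. By continuity of the rotation number, $\rho$ ranges over $(0,2\pi)$. The bands together thus carry every rotation number outside $2\pi\mathbb Z$, with nonzero twist.

\emph{Islands.} One island is a disc of closed level curves around the fixed point $(\pi,\pi)$, with the fixed point $(0,0)$ on its boundary. Suppose that $\rho$ were constant there. It would not be a multiple of $2\pi$, since the trace of $DP_*$ at the center is $2(1-\delta)/(1+\delta)\ne2$. An orbit could then spend only a bounded number of consecutive steps in an open interval of angles of length $\pi$. The point reflection about $(\pi,\pi)$ preserves $I$ and area, so the part of a level curve with $t+t'<2\pi$ is such an interval. But orbits starting near $(0,0)$ stay in that part arbitrarily long. Hence $\rho$ is not constant, and by analyticity its critical points are isolated.

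\emph{Persistence.} Up to a set of arbitrarily small area, a bounded part of the cylinder is now covered by finitely many compact annuli on which the twist does not vanish. Equation~(\ref{close}) and the KAM theorem give (iii). Applied to the graph with rotation number $2\pi\alpha$, they give (i), since a $C^1$-close curve is again a graph. Applied with $\alpha+k$ for a large fixed integer $k$, they give a barrier above $\Omega_R$. The comparison argument of Sec.~\ref{sec2A}, in both directions of time, then gives (ii).
\end{proof}

\subsection{What additional waves cannot do}

\begin{theorem}
\label{th3}
Consider a sequence of Hamiltonians~(\ref{H}) for which $\sup_{t\in\mathbb R}|f|/\lambda$ stays bounded. Suppose that each has a barrier, that the actions $J$ of these barriers tend to infinity, and that $\gamma\lambda J^5\to K<\infty$. Then $K\le4$. If the controls contain only harmonics of order at most $N$, then
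\begin{equation}
\label{KN}
K\le K_N=\frac{8N}{2N+1}\cos\frac{\pi}{N+2}.
\end{equation}
If the controls vanish, then $K<63/64$.
\end{theorem}

For Eq.~(\ref{KN}) we combine the Lipschitz argument of Herman and Mather \cite{Herman,Mather} with two inequalities of Fej\'er \cite{Fejer}. They state that a nonnegative trigonometric polynomial of degree at most $N$ and mean $a_0$ is bounded by $(N+1)a_0$, and that the amplitude of its first harmonic is at most $2a_0\cos[\pi/(N+2)]$.

\begin{proof}
The arcs of a barrier have durations within $2\pi$ of $T$. By uniqueness they are the arcs of Lemma~\ref{l2}, with $\sigma=0$. Equation~(\ref{rec}) becomes
\begin{equation}
\label{herman}
g(t)+g^{-1}(t)=2t+\kappa(t)+O(1/J).
\end{equation}
By Eq.~(\ref{mult}), the first harmonic of $\kappa$ is $\gamma\lambda J^5\sin t$, whatever the control. The left side of Eq.~(\ref{herman}) is increasing, so integration by parts gives
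$$
0\le\int_0^{2\pi}(1-\cos t)\,d\left(g+g^{-1}\right)=4\pi-\pi\gamma\lambda J^5+O(1/J).
$$
Thus $K\le4$.

Now let the degree be at most $N$. Along a subsequence, $\kappa$ converges to a trigonometric polynomial. Subtract $2\pi\lfloor J^3\rfloor$ from $g$, which adds the same constant to $g^{-1}$. Both maps are increasing, so by Eq.~(\ref{herman}) their increments over any interval $[t,t']$ are at most $C(t'-t)+O(1/J)$. Along a further subsequence they converge uniformly to mutually inverse Lipschitz maps. Keeping the same names for the limits, we have exactly
$$
g+g^{-1}=2t+\kappa .
$$

Let $U=2+\kappa'$, with minimum $U_-\le2$ and maximum $U_+$. Let $D$ be the larger of the Lipschitz constants of $g$ and $g^{-1}$. The difference quotients of both maps lie in $[1/D,D]$, and those of one map come arbitrarily close to $D$. Hence $U_-\ge2/D$ and $U_+\ge D+1/D$. Since $D\ge2/U_-\ge1$, Fej\'er's first inequality for $U-U_-$ gives
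$$
\frac2{U_-}+\frac{U_-}2\le U_+\le U_-+(N+1)(2-U_-).
$$
Rearranging, $[(2N+1)U_--2]\,(U_--2)\le0$, so $U_-\ge2/(2N+1)$. The first harmonic of $U$ is $K\cos t$. Fej\'er's second inequality now gives $K\le2(2-U_-)\cos[\pi/(N+2)]\le K_N$.

If the controls vanish, the graph of the limit $g$ is a rotational invariant circle of the standard map. MacKay and Percival \cite{MP} proved that there is none for $K\ge63/64$.
\end{proof}

For $63/64\le K<4$ and large $J$, the uncontrolled atom therefore has no barrier meeting $\Omega_R$: by Lemma~\ref{l2}, such a barrier would have mean period $2\pi J^3+O(1)$, and Theorem~\ref{th3} would apply. The barriers of Theorem~\ref{th2} are thus created by the control. The limiting threshold amplitude is raised by a factor of at least $256/63$, to the optimal value
$$
\lambda J^5=4/\gamma\approx0.082 .
$$

\emph{Remark}: For $N=1$, Eq.~(\ref{KN}) is Mather's bound $4/3$ \cite{Mather}. The next values are $K_2\approx2.26$, $K_3\approx2.77$ and $K_4\approx3.08$. The parameters of Ref.~\cite{HCU}, $\lambda=0.03$ and $\omega_0=0.675$, give $K\approx2.81$. This lies between $K_2$ and $4$, which suggests that a second harmonic alone could not have restored the torus there, while several harmonics might. Equation~(\ref{fstar}) gives a second harmonic of amplitude $0.0167$, against $0.0127$ in that work. The comparison is only indicative, since $J\approx1.14$ is not large.

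\section{Conclusion}
\label{sec4}

Invariant tori of the driven one-dimensional hydrogen atom can be restored exactly by harmonics of the driving field. For a weak drive, any frequency between the primary resonances can be selected. At high scaled frequency, finitely many explicit harmonics prevent ionization and remove almost all the chaos in the selected region for every $K<4$. For $K>4$, no control comparable in size to the drive leaves a barrier there.

The constants $\lambda_0$ and $J_0$ have not been evaluated, so our theorems do not certify a torus at the particular parameter values of Ref.~\cite{HCU}. The results are also classical and one-dimensional. Their interplay with quantum localization, and their extension to orbits with nonzero angular momentum, are not addressed here.

\end{document}
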